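\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\G{\mathbf{G}}
\newcommand\HH{\mathbf{H}}
\newcommand\tH{\widetilde{\mathbf{H}}}
\newcommand\m{\mathfrak{m}}
\newcommand\p{\mathfrak{p}}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\rk{\operatorname{rank}}
\newcommand\im{\operatorname{im}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\ord{\operatorname{ord}}
\newcommand\eps{\varepsilon}

\subjclass[2020]{Primary 20E45; Secondary 11C20, 20F69, 20G15, 20G30}
\begin{document}

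\title{On the rate of conjugacy growth of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the conjugacy growth of a finitely generated subgroup of $\GL_d$ with its word growth. If the Zariski closure is reductive, a ball with $N$ elements carries at least $N^{1/d-o(1)}$ characteristic polynomials. For Zariski-dense subgroups of $\SL_d$ or $\Sp_d$ over a global field which contain a transvection, we obtain the exponent $1/2$, and this is optimal for every $d$. For an arbitrary linear group, the conjugacy growth rate is at least $1/(4d-2)$ times the word growth rate, and the two rates can differ. The last two results answer questions of Breuillard, Cornulier, Lubotzky and Meiri.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and $\Gamma\subset\GL_d(F)$ the group generated by a finite symmetric set $\Sigma$ containing $1$. Write $B_\Sigma(n)=\Sigma^n$ for the ball of radius $n$, and $c_\Sigma(n)$ for the number of conjugacy classes of $\Gamma$ that it meets. Let $\chi_\Sigma(n)$ be the number of characteristic polynomials $\chi_g$ with $g\in B_\Sigma(n)$. The three growth rates
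\begin{gather*}
\alpha_\Sigma=\lim_{n\to\infty}\frac{\log|B_\Sigma(n)|}{n},\\
\gamma_\Sigma=\liminf_{n\to\infty}\frac{\log c_\Sigma(n)}{n},\qquad
\xi_\Sigma=\liminf_{n\to\infty}\frac{\log \chi_\Sigma(n)}{n}
\end{gather*}
satisfy $\xi_\Sigma\le\gamma_\Sigma\le\alpha_\Sigma$.

In response to a question of Guba and Sapir \cite{GS}, Breuillard, Cornulier, Lubotzky and Meiri \cite[Theorem 1.2]{BCLM} showed that $\xi_\Sigma\ge c(d)>0$ whenever $\Gamma$ is not virtually solvable. They derived this from Breuillard's uniform lower bound for $\alpha_\Sigma$ \cite{Br} and from the inequality
\begin{equation}\label{old}
\xi_\Sigma\ge\eta(d)\,\alpha_\Sigma,
\end{equation}
which they proved for global fields and reductive Zariski closure. Their constant $\eta(d)$ comes from the product theorem for finite simple groups and is not explicit. In their final section they ask whether $\gamma_\Sigma\ge\eta(d)\alpha_\Sigma$ survives without these two hypotheses, and whether $\gamma_\Sigma=\alpha_\Sigma$ for all non-virtually-solvable linear groups.

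The equality $\gamma_\Sigma=\alpha_\Sigma$ has since been proved for acylindrically hyperbolic groups by Ding and Yang \cite{DY}. Ciobanu, Evetts and Ho \cite{CEH} found equal rates for the solvable Baumslag--Solitar groups with their standard generators. Exponential lower bounds for $\chi_\Sigma(n)$ also follow from the anti-concentration theorem of Becker and Breuillard \cite{BB}, but they do not involve $\alpha_\Sigma$. The best constant in \eqref{old} that we can extract from the literature is $1/(d+1)$, for Zariski-dense subgroups of $\SL_d$. It comes from Helfgott's count of conjugacy classes in finite groups \cite[\S 5]{He}, and it equals the ratio of the rank to the dimension.

Let $\alpha^{ss}_\Sigma$ be the word growth rate of the image of $\Sigma$ in the semisimplification of the $\Gamma$-module $\overline F^{\,d}$. Characteristic polynomials only see this image, so $\xi_\Sigma\le\alpha^{ss}_\Sigma$. When the Zariski closure of $\Gamma$ is reductive, $\alpha^{ss}_\Sigma=\alpha_\Sigma$.

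\begin{theorem}\label{A}
Let $F$ be any field and suppose that $\Gamma$ is not virtually solvable. Let $h$ be the largest Coxeter number of a simple factor of the Zariski closure of $\Gamma$. Then
$$\xi_\Sigma\ \ge\ \frac{\alpha^{ss}_\Sigma}{h}\ \ge\ \frac{\alpha^{ss}_\Sigma}{d}.$$
\end{theorem}

Thus the best possible $c(d)$ lies between $a(d)/d$ and $a(d)$, where $a(d)$ is the infimum of the word growth rates of non-virtually-solvable subgroups of $\GL_d$. For $d=2$ the constant $1/d$ is optimal. In higher dimension, the presence of a single \emph{transvection} (an element $s\in\SL_d$ with $\rk(s-1)=1$) removes the dependence on $d$.

\begin{theorem}\label{B}
Let $K$ be a global field, $d\ge2$, and $\HH=\SL_d$ or $\Sp_d$. If $\Gamma\subset\HH(K)$ is Zariski dense and contains a transvection, then for every $\Sigma$
$$\xi_\Sigma\ \ge\ \tfrac12\,\alpha_\Sigma .$$
For no value of $d$ can $\frac12$ be replaced by a larger constant.
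\end{theorem}

This covers every generating set of every finite index subgroup of $\SL_d(\Z)$ or $\Sp_d(\Z)$. It also covers thin groups, such as those found among the symplectic hypergeometric groups of \cite{BH}.

The next two theorems answer the questions recalled above. The first has no hypothesis on the field or on the group, which may be solvable.

\begin{theorem}\label{C}
For every field $F$ and every $\Sigma\subset\GL_d(F)$,
$$\gamma_\Sigma\ \ge\ \frac{\alpha_\Sigma}{4d-2}.$$
The same lower bound holds for the growth rate of the number of $\GL_d(R)$-conjugacy classes meeting $B_\Sigma(n)$, where $R\subset F$ is any finitely generated ring with $\Gamma\subset\GL_d(R)$.
\end{theorem}

For $\GL_d(R)$-classes the order of magnitude $1/d$ is the true one: when $d\ge 3$ the constant cannot exceed $1/(2d-2)$ (Example \ref{exR}).

\begin{theorem}\label{D}
There is a finitely presented subgroup of $\GL_5(\Q)$ which is not virtually solvable, and a generating set $\Sigma$ of it, such that
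$$\limsup_{n\to\infty}\frac{\log c_\Sigma(n)}{n}\ \le\ \tfrac12\,\alpha_\Sigma<\alpha_\Sigma .$$
There is also a finitely presented metabelian example in $\GL_3(\Q)$.
\end{theorem}

We have not been able to decide whether $\xi_\Sigma\ge\frac12\alpha_\Sigma^{ss}$ holds for all linear groups. This is discussed in Section \ref{concluding}.

\medskip
\noindent\emph{About the proofs.}
Neither strong approximation nor the product theorem is used. For Theorems \ref{A} and \ref{B} we recover an element $g$ of the ball, up to $e^{o(n)}$ possibilities, from the characteristic polynomials of a few translates of $g$. Helfgott does this by algebraic geometry with $d+1$ translates. (An unpublished model-theoretic reduction to word growth, due to Hrushovski, is also reported in \cite{BCLM}.) We use fewer translates, so the fibres have positive dimension, and we count their integral points by a divisor bound. A divisor bound of this kind has been used to count traces in continued fraction semigroups in $\SL_2(\Z)$ \cite[\S5]{KKOS}.

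In Theorem \ref{B} two translates suffice. The argument is an integral form of Levelt's rigidity theorem (see \cite{BH}), and rests on the Latimer--MacDuffee correspondence between matrices and ideals \cite{LM}. For the related problem of counting matrices with a given characteristic polynomial in a norm ball, see \cite{HOS,BGS}.

Theorem \ref{C} uses another invariant, the set of primes at which the rank of $g-1$ drops. We force such drops by the pigeonhole principle, a lemma of Flanders \cite{Fl}, and a leave-one-out argument of the kind used in random sampling.

\medskip
\noindent\emph{Outline of the paper.}
Section \ref{sketch} illustrates the arguments in their simplest cases, and Section \ref{prelim} collects estimates in finitely generated rings. Theorems \ref{C}, \ref{A} and \ref{B} are proved in Sections \ref{pigeon}, \ref{translates} and \ref{transv} respectively. The examples showing optimality, and the proof of Theorem \ref{D}, are in Section \ref{examples}.

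\section{Sketch of proof: three particular cases}\label{sketch}

Let $\Gamma\subset\SL_2(\Z)$ be Zariski dense, and diagonalize a hyperbolic element $s\in\Gamma$ over a quadratic field. In the new basis, the traces of $g=(g_{ij})$ and $gs$ determine $g_{11}$ and $g_{22}$, hence also $g_{12}g_{21}=g_{11}g_{22}-1$. A bounded translation of $g$ makes this product nonzero. For $g\in B_\Sigma(n)$ it has height $e^{O(n)}$, so there are $e^{o(n)}$ ways to factor it. Thus $|B_\Sigma(n)|\le\chi_\Sigma(n+O(1))^2e^{o(n)}$.

Suppose instead that $\Gamma$ contains $s=\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ with $k\neq0$. The two traces now give $t=g_{11}+g_{22}$ and $g_{21}$. The congruence $g_{11}(t-g_{11})\equiv1 \pmod{g_{21}}$ has few solutions if $\gcd(g_{21},t^2-4)$ is small. Each solution yields boundedly many $g$ if $|g_{21}|$ is comparable to $\|g\|$. This is the argument that keeps the exponent $1/2$ in all dimensions.

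Finally let $\Gamma\subset\GL_d(\Z)$ be arbitrary. For each prime $p$ with $p^{d^2}<|B_\Sigma(n)|$, some $g\ne1$ in $B_\Sigma(2n)$ is congruent to $1$ modulo $p$. The greatest common divisor of the entries of $g-1$ is a conjugacy invariant, and it has $O(n)$ prime factors. Hence $\gamma_\Sigma\ge\alpha_\Sigma/(2d^2)$. To improve on this we only ask that the rank of $g-1$ drop modulo $p$, which costs $2d-1$ congruences instead of $d^2$.

\section{Preliminaries and notation}\label{prelim}

Implied constants may depend on $\Sigma$ and on other fixed data, but never on $n$ or on the element of the ball being considered.

\subsection*{Escape from subvarieties}
We need only the qualitative form of the escape lemma of \cite{EMO}.

\begin{lemma}\label{escape}
Let $\Omega$ be a nonempty open subset of the Zariski closure $\G$ of $\Gamma$. There is $C$ such that $|B_\Sigma(n+C)\cap\Omega|\ge|B_\Sigma(n)|/C$ for all $n$.
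\end{lemma}

\begin{proof}
By density the open sets $\Omega g$, $g\in\Gamma$, cover $\G$. Hence finitely many of them do.
\end{proof}

\subsection*{Sizes in finitely generated rings}
Let $K$ be an infinite finitely generated field. A transcendence basis gives a subring $P=\Z[X_1,\dots,X_k]$ or $P=\F_p[X_1,\dots,X_k]$. For $0\neq f_0\in P$, the integral closure $R$ of $P[1/f_0]$ in $K$ is a finite $P[1/f_0]$-module. We call $R$ \emph{admissible} if this module is free, and then fix a basis $e_1,\dots,e_\ell$. By generic freeness, every finitely generated subring of $K$ lies in an admissible ring. In a global field, admissible rings are rings of $S$-integers.

For $0\ne f\in P$ put $\hgt(f)=\deg f$ in characteristic $p$. In characteristic $0$ put $\hgt(f)=\deg f+\log M(f)$, where $M$ is the Mahler measure, so that $M(f)\le\|f\|_1\le2^{k\deg f}M(f)$. The function $\hgt$ is nonnegative and additive on products, and only finitely many $f$ have height below a given bound. Let $R_n$ be the set of elements $f_0^{-m}\sum f_ie_i$ where $0\le m\le n$ and each $f_i\in P$ is zero or has height at most $n$. Tracking degrees and $\ell^1$-norms gives the following facts.
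\begin{enumerate}
\item[(S1)] A fixed polynomial with coefficients in $R$, evaluated at elements of $R_n$, takes values in $R_{O(n)}$. If $\Sigma\subset\GL_d(R)$, the matrices in $B_\Sigma(n)$ have entries in $R_{O(n)}$.
\item[(S2)] For each absolute value on $K$ we have $\log|y|\le O(n)$ on $R_n$.
\item[(S3)] Each nonzero $y\in R_n$ has a nonzero multiple $y^*=yy^\dagger\in P$ with $y^\dagger\in R_{O(n)}$ and $\hgt(y^*)=O(n)$.
\end{enumerate}
For (S3), clear the denominator in the norm of $y$ and use the Cayley--Hamilton theorem.

\begin{lemma}\label{primes}
Let $R$ be admissible and $0\ne y\in R_n$. For $x$ large in terms of $R$, let $\m$ be chosen uniformly among the maximal ideals with $|R/\m|\le x$. Then $y\in\m$ with probability $O(n(\log x)^2/x)$.
\end{lemma}

\begin{proof}
Let $\delta$ be the Krull dimension of $R$, which is $k+1$ in characteristic $0$ and $k$ otherwise. Let $K_0$ be the algebraic closure of the prime field in $K$. There are $\gg x^\delta/\log x$ maximal ideals of index at most $x$. In characteristic $p$ this follows from the Lang--Weil estimate \cite{LW} over $K_0$. In characteristic $0$ one sums that estimate over the primes of $K_0$ of norm at most $x$.

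If $y\in\m$ then $y^*\in\m\cap P$, and at most $\ell$ ideals $\m$ lie over a given maximal ideal of $P$. So it suffices to count the zeros of $y^*$ in $\F_q^k$ for $q\le x$. There are $O(nq^{k-1})$ of them, unless $y^*$ vanishes identically modulo the characteristic of $\F_q$. This exception occurs only when $K$ has characteristic $0$, and then for $O(n)$ primes. Summing over $q$ gives $O(nx^{\delta-1}\log x)$ in all cases.
\end{proof}

\begin{lemma}\label{divisors}
Let $R$ be admissible. Uniformly in $y\ne0$, the equation $zz'=y$ has $e^{o(n)}$ solutions with $z,z'\in R_n$.
\end{lemma}

\begin{proof}
We may assume $y\in R_{O(n)}$. Since $R$ is normal, $z$ is determined up to a unit by its orders at the primes of height one. Each such prime lies over a prime element $\pi$ of $P$. There are at most $\ell$ over each $\pi$, with ramification index at most $\ell$. As $z$ divides $y^*$, the number of possible $z$ modulo units is at most
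\begin{equation}\label{divprod}
\prod_\pi(1+\ell e_\pi)^\ell,\quad\text{where } e_\pi=\ord_\pi y^*\text{ and }\sum_\pi e_\pi\hgt(\pi)=O(n).
\end{equation}
For any $L$, the finitely many $\pi$ of height at most $L$ contribute $n^{O_L(1)}$ to this product, and the others contribute $e^{O(n/L)}$. So the product is $e^{o(n)}$.

Suppose now that $z_1z_1'=z_2z_2'=y$ and that $u=z_1/z_2$ is a unit. Since $u=z_1z_2'y^\dagger/y^*$, the coordinates of $u$ are quotients of elements of $P$ of height $O(n)$, and this remains true in lowest terms. They lie in $P[1/f_0]$, so each reduced denominator is a product of $O(n)$ prime factors of $f_0$. Hence $u\in R_{O(n)}$, and likewise $u^{-1}\in R_{O(n)}$.

It remains to show that there are only $n^{O(1)}$ such units. The group $R^\times$ is finitely generated \cite[Ch.~2, \S7]{La}. Every element of $K$ outside $K_0$ has nonzero order at some discrete valuation. By induction on the rank, we can therefore find finitely many discrete valuations whose common kernel $U$ in $R^\times$ lies in $K_0$. In characteristic $p$ the group $U$ is finite. In characteristic $0$, we add to our list extensions to $K$ of the archimedean places of $K_0$ and of the finitely many places at which some element of $U$ is not a unit. In both cases we obtain finitely many absolute values such that $u\mapsto(\log|u|_\nu)_\nu$ has finite kernel and discrete image on $R^\times$. By (S2) our units are mapped into a box of side $O(n)$, which concludes the proof.
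\end{proof}

\section{Pigeonholing on maximal ideals}\label{pigeon}

In this section we prove Theorem \ref{C}. Let $R$ be admissible. If $M\in M_d(R)$ has rank $\rho\ge1$, let $I(M)$ be the nonzero ideal generated by its minors of size $\rho$. This ideal does not change when $M$ is multiplied on either side by an element of $\GL_d(R)$. A maximal ideal $\m$ contains $I(M)$ exactly when the rank of $M$ drops modulo $\m$.

\begin{proposition}\label{ideals}
Let $\alpha>0$ and let $A_n\subset M_d(R_{O(n)})$ be sets with $|A_n|\ge e^{\alpha n}$. Put $\mathcal I_n=\{I(b-a): a,b\in A_n,\ a\ne b\}$. Then
$$\liminf_{n\to\infty}\frac1n\log|\mathcal I_n|\ge\frac{\alpha}{2d-1}.$$
\end{proposition}

In the next two lemmas $\theta$ is a formal variable with $\theta^2=0$. The first is the basic step in Flanders' study of spaces of matrices of bounded rank \cite{Fl}.

\begin{lemma}\label{flanders}
Let $M,X$ be $d\times d$ matrices over a field, with $\rk M=\rho$. Suppose that all minors of size $\rho+1$ of $M+\theta X$ vanish. If $Mv=0$ and $w^TM=0$, then $w^TXv=0$.
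\end{lemma}

\begin{proof}
After changing bases, $M=\left(\begin{smallmatrix}1_\rho&0\\0&0\end{smallmatrix}\right)$. The hypothesis says that the lower right block of $X$ is zero, and the first $\rho$ coordinates of $v$ and $w$ vanish.
\end{proof}

For a finite set $C\subset M_d(K)$ and $a\in C$, put $\rho(C,a)=\max_{b\in C}\rk(b-a)$. A \emph{tangent} for $(C,a)$ is a nonzero $X\in M_d(K)$ such that, for every $b\in C$, all minors of size $\rho(C,a)+1$ of $b-a+\theta X$ vanish. A tangent can exist only if $\rho(C,a)\ge1$.

\begin{lemma}\label{tangent}
All but at most $(d+1)d^{d^2}$ points $a\in C$ have a tangent. If $C\subset M_d(R_n)$, it can be chosen in $M_d(R_{O(n)})$.
\end{lemma}

\begin{proof}
For $0\le j\le d$ consider the algebraic set
$$Y_j=\{y:\rk(b-y)\le j\text{ for all }b\in C\}.$$
It is defined by minors, which have degree at most $d$, so by B\'ezout's inequality it has at most $d^{d^2}$ isolated points. If $\rho(C,a)=j$ then $a\in Y_j$. If $a$ is not isolated, the Zariski tangent space of these equations at $a$ is nonzero, and its nonzero elements are tangents. This space is given by linear equations in $d^2$ unknowns with coefficients in $R_{O(n)}$, so Cramer's rule provides a nonzero solution in $M_d(R_{O(n)})$.
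\end{proof}

\begin{proof}[Proof of Proposition \ref{ideals}]
Fix $0<\beta<\alpha$ and an integer $L>2d+1$. Put $m=L^2$ and define $x$ by $x^{(2d-1)m}=e^{\beta n}$. A \emph{random test} consists of a maximal ideal $\m$, chosen as in Lemma \ref{primes}, and two independent uniform vectors $v,w\in(R/\m)^d$. Its value on a matrix $a$ is $(av,w^Ta)$. Because $w^T(av)=(w^Ta)v$, a test takes at most $x^{2d-1}$ values.

Choose independently $m$ random tests $(\m_i,v_i,w_i)$ and a uniform element $a\in A_n$. For $J\subset\{1,\dots,m\}$ let $C_J$ be the set of $b\in A_n$ which agree with $a$ on the tests indexed by $J$, and put $\rho_J=\rho(C_J,a)$. The integer $\rho_J$ lies in $[0,d]$ and does not increase as $J$ grows. Its expectation depends only on $|J|$. Hence for some $k$ with $m-L<k\le m$, the expectation falls by at most $d/L$ between $|J|=k-1$ and $|J|=k$. Put $J=\{1,\dots,k\}$ and $J_i=J\setminus\{i\}$. Call $i\in J$ \emph{successful} if
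\begin{enumerate}
\item[(i)] $\rho_{J_i}=\rho_J$;
\item[(ii)] $(C_{J_i},a)$ has a tangent, in which case we let $X_i\in M_d(R_{O(n)})$ be one chosen as a function of $(C_{J_i},a)$;
\item[(iii)] $w_i^TX_iv_i\ne0$ in $R/\m_i$.
\end{enumerate}

Condition (i) fails with probability at most $d/L$, by the choice of $k$. The tests in $J_i$ divide $A_n$ into at most $e^{\beta n}$ classes, so by Lemma \ref{tangent} condition (ii) fails with probability $O(e^{(\beta-\alpha)n})$. The pair $(C_{J_i},a)$ is independent of the $i$-th test. Therefore, by Lemma \ref{primes}, $X_i$ vanishes modulo $\m_i$ with probability $o(1)$. When it does not vanish, (iii) fails with conditional probability at most $2/|R/\m_i|$, and the mean of this quantity tends to $0$.

The expected number of unsuccessful indices is thus at most $dL+o(1)$. By Markov's inequality, for large $n$ there are at least $m'=L^2-(2d+1)L$ successful indices with probability at least $1/3$.

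On this event $\rho_J\ge1$. Choose $b\in C_J$ with $\rk(b-a)=\rho_J$, and let $i$ be successful. Modulo $\m_i$ we have $(b-a)v_i=0$ and $w_i^T(b-a)=0$. By (i) and (ii), the minors of size $\rho_J+1$ of $b-a+\theta X_i$ vanish. If $b-a$ still had rank $\rho_J$ modulo $\m_i$, Lemma \ref{flanders} would contradict (iii). So the single ideal $I(b-a)$ lies in $\m_i$ for at least $m'$ indices $i$.

On the other hand, each fixed ideal in $\mathcal I_n$ contains a nonzero element of $R_{O(n)}$. By Lemma \ref{primes} and independence, it lies in $\m_i$ for at least $m'$ indices with probability at most $x^{-m'+o(1)}$. Hence $|\mathcal I_n|\ge x^{m'-o(1)}$, that is,
$$\liminf_{n\to\infty}\frac1n\log|\mathcal I_n|\ge\frac{\beta}{2d-1}\Big(1-\frac{2d+1}{L}\Big).$$
Now let $L\to\infty$ and $\beta\to\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume $\alpha_\Sigma>0$, so that $R$ is infinite. Enlarging $R$ can only merge conjugacy classes, so we may take $R$ admissible. By submultiplicativity $|B_\Sigma(n)|\ge e^{\alpha_\Sigma n}$. For distinct $a,b\in B_\Sigma(n)$, the ideal $I(b-a)=I(a^{-1}b-1)$ depends only on the $\GL_d(R)$-conjugacy class of $a^{-1}b\in B_\Sigma(2n)$. The theorem follows from Proposition \ref{ideals} applied to $A_n=B_\Sigma(n)$.
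\end{proof}

\section{Recovering an element from its translates}\label{translates}

In this section we prove Theorem \ref{A}. Let $\tH$ be a simply connected semisimple group of rank $r$ over an algebraically closed field, and let $h$ be the largest Coxeter number of its simple factors. Let $\sigma=(\sigma_1,\dots,\sigma_r)$ be the map given by the fundamental characters. For $s\in\tH$ define
$$\Phi_s(x)=\big(\sigma(x),\sigma(xs),\dots,\sigma(xs^{h-1})\big).$$

We use two classical facts. First, a Coxeter element of the Weyl group does not have the eigenvalue $1$, and it has exactly $r$ orbits on the roots, each of size at most $h$ \cite[V.6 and VI.1.11]{Bou}. Second, in every characteristic, a Coxeter element has a representative $\dot w$ at which $d\sigma_1,\dots,d\sigma_r$ are linearly independent. Indeed, the base point of Steinberg's cross-section is such a representative \cite[Theorems 1.4 and 1.5]{St}.

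\begin{lemma}\label{coxeter}
For all $s$ in a dense open subset of $\tH$, the element $s$ is semisimple and the differential of $\Phi_s$ has rank at least $\dim\tH-r$ at some point.
\end{lemma}

\begin{proof}
Let $T$ be the maximal torus normalized by $\dot w$. The endomorphism $\psi(t)=\dot w^{-1}t\dot wt^{-1}$ of $T$ is surjective, and $\dot w\psi(t)=t\dot wt^{-1}$. So $\sigma$ is constant on $\dot wT=T\dot w$. Define linear forms $\lambda_i$ on the Lie algebra by
$$\sigma_i\big((1+\theta X)\dot w\big)=\sigma_i(\dot w)+\theta\lambda_i(X),\qquad\theta^2=0 .$$
They are independent and $\Ad(\dot w)$-invariant, and they vanish on $\operatorname{Lie}T$.

An $\Ad(\dot w)$-invariant form vanishing on $\operatorname{Lie}T$ is determined by its values on one root space from each of the $r$ orbits. By counting dimensions, the span of the $\lambda_i$ contains, for each orbit $O$, a form $\lambda_O$ which is nonzero on every root space of $O$ and zero on the other root spaces.

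Take $t\in T$ at which the roots have pairwise distinct values, and put $s=\psi(t)$. Then
$$(1+\theta X)\dot ws^j=t^j\big(1+\theta\Ad(t^{-j})X\big)\dot w\,t^{-j}.$$
So the differential of $\Phi_s$ at $\dot w$ has components $\lambda_i\circ\Ad(t^{-j})$, $0\le j<h$. By Vandermonde's determinant the forms $\lambda_O\circ\Ad(t^{-j})$, $0\le j<|O|$, are independent. The rank is therefore at least $\sum_O|O|=\dim\tH-r$. The elements $s$ obtained in this way contain a dense open subset of $T$. Their conjugates have the same property and contain a dense open subset of $\tH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may suppose that $F$ is algebraically closed and that $F^d$ is a semisimple $\Gamma$-module. The Zariski closure $\G$ then has reductive identity component $\G^0=\mathbf Z\HH$, where $\mathbf Z$ is a central torus and $\HH=[\G^0,\G^0]$ is nontrivial. The group $\Gamma\cap\HH$ contains the commutator subgroup of $\Gamma\cap\G^0$, so it is Zariski dense in $\HH$. Let $\pi:\tH\to\HH$ be the simply connected cover. Choose $s\in\pi^{-1}(\Gamma\cap\HH)$ as in Lemma \ref{coxeter}, and a maximal torus $T$ containing $s$. The map $\Phi_s$ is invariant under conjugation by $T$.

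By Clifford's theorem $F^d$ is a direct sum of irreducible $\G^0$-modules, which we call blocks. On each block $\mathbf Z$ acts by scalars and $\HH$ acts irreducibly. Choose a basis of $T$-eigenvectors in each block, and an admissible ring $R$ containing the entries of $\Sigma$ in this basis. By Burnside's theorem, if $i,j$ belong to the same block then the $(i,j)$ entry is not identically zero on $\HH$.

Let $U\subset\tH$ be the dense open set of points $x$ at which $d\Phi_s$ has rank at least $\dim\tH-r$ and all these entries of $\pi(x)$ are nonzero. It is stable under conjugation by $T$. If $t\in T$ centralizes a point of $U$, then $\pi(t)$ is scalar on each block, hence central in $\HH$. So the $T$-orbits in $U$ have dimension $r$. The fibres of $\Phi_s|_U$ have dimension at most $r$ and a bounded number of irreducible components. Each fibre is therefore a union of $O(1)$ orbits.

The set $\mathbf Z\pi(U)$ contains a nonempty open subset of $\G$. The group $\Gamma/(\Gamma\cap\HH)$ is virtually abelian, so it has polynomial growth, and $\mathbf Z\cap\HH$ is finite. By Lemma \ref{escape} and the pigeonhole principle, for each $n$ there are $z\in\mathbf Z$ and $A\subset U$ with
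$$z\pi(A)\subset B_\Sigma(n+O(1)),\qquad |A|\ge|B_\Sigma(n)|\,n^{-O(1)}.$$

We bound $|A|$ from above. Given $z$, the characteristic polynomial of $z\pi(y)$ determines $\sigma(y)$ up to $d!\,|\ker\pi|$ choices. Indeed, the semisimple part of $y$ is conjugate to some $t\in T$, and $z\pi(t)$ is a diagonal matrix with prescribed eigenvalues. For $x\in A$ and $0\le j<h$ we have $z\pi(xs^j)\in B_\Sigma(n+O(1))$. So $A$ meets $O\big(\chi_\Sigma(n+O(1))^h\big)$ fibres of $\Phi_s$, and the same bound holds for the number of $T$-orbits that it meets.

As $x$ moves in one orbit, the matrix $g=z\pi(x)$ has constant nonzero products $g_{ij}g_{ji}$ for $i,j$ in the same block, and its other entries are zero. By Lemma \ref{divisors}, the orbit contains $e^{o(n)}$ points of $A$. Altogether
$$|B_\Sigma(n)|\le\chi_\Sigma(n+O(1))^h\,e^{o(n)},$$
which gives $\xi_\Sigma\ge\alpha_\Sigma^{ss}/h$.

It remains to check that $h\le d$. Each simple factor of $\HH$ has a nonzero weight on $F^d$, and so $d$ is at least the size of the Weyl orbit of that weight. The table compares the smallest such orbit with the Coxeter number.
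\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
type&$A_r$&$B_r,C_r$&$D_r$&$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\
\hline
smallest orbit&$r+1$&$2r$&$2r$&6&24&27&56&240\\
\hline
Coxeter number&$r+1$&$2r$&$2r-2$&6&12&12&18&30\\
\hline
\end{tabular}
\end{center}
In each column the first number is at least the second.
\end{proof}

\section{Proof of the square root bound}\label{transv}

Let $K$ be a global field, let $\HH=\SL_d$ or $\Sp_d$, and let $\Gamma\subset\HH(K)$ be Zariski dense. The inequality in Theorem \ref{B} follows from the next proposition by taking $s\in\Gamma$.

\begin{proposition}\label{pairs}
For every transvection $s\in\HH(K)$, the number of pairs $(\chi_g,\chi_{gs})$ with $g\in B_\Sigma(n)$ is $e^{(\alpha_\Sigma+o(1))n}$.
\end{proposition}

In the symplectic case we use a basis in which the form is antidiagonal. Write $s=1+vw^T$. Choose an admissible ring $R$ containing the entries of $\Sigma$, $v$ and $w$; it is the ring of $S$-integers for a finite set of places $S$. Absolute values are normalized to satisfy the product formula, and $\|\cdot\|_\nu$ denotes the largest absolute value of an entry. Let $D(g)$ be the discriminant of $\chi_g$, and put
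\begin{align*}
\Delta(g)&=\det(v,gv,\dots,g^{d-1}v),\\
\Delta'(g)&=\det(w,g^Tw,\dots,(g^T)^{d-1}w).
\end{align*}

\begin{lemma}\label{codim}
None of $\Delta,\Delta',D$ vanishes identically on $\HH$, and the common zero set $Y$ of $\Delta$ and $D$ has codimension at least $2$.
\end{lemma}

\begin{proof}
We work over $\overline K$. The group $\HH$ contains matrices with distinct eigenvalues, and it is transitive on nonzero vectors and on nonzero covectors. This gives the first assertion.

An irreducible component of $\{D=0\}$ is a hypersurface stable under conjugation. It contains a regular element, because the irregular elements have codimension $3$ \cite[Theorem 1.3]{St}. A regular element of $\SL_d$ or $\Sp_d$ has one Jordan block for each eigenvalue, so it has a cyclic vector. By transitivity, $v$ is cyclic for one of its conjugates. Hence $\Delta$ does not vanish identically on the component.
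\end{proof}

Let $W\subset K[\HH\times\HH]$ be the space of functions given by polynomials of degree at most a fixed bound in the entries of $(x,y)$. We take the bound large enough to include $\Delta(xgy)$ and $(\Delta\Delta'D)(xgy)$ for all $g$. For $\nu\in S$ fix a norm on $W\otimes K_\nu$, and put $\phi_g(x,y)=\Delta(xgy)$.

\begin{lemma}\label{large}
For $\nu\in S$ and $g\in\HH(K_\nu)$ we have $\|\phi_g\|_\nu\gg\prod_{j=1}^{d-1}\|{\wedge^j}g\|_\nu$.
\end{lemma}

\begin{proof}
Multiplying $g$ on either side by elements of a fixed compact group changes both sides by bounded factors. By the Cartan decomposition we may assume that $g=a$ is diagonal, with $|a_1|_\nu\ge\dots\ge|a_d|_\nu$. The right side is then $|\mu_0(a)|_\nu$, where $\mu_0(a)=a_1^{d-1}a_2^{d-2}\cdots a_{d-1}$.

Expand $\phi_a=\sum_\mu\mu(a)\phi^\mu$ over the characters $\mu$ of the diagonal torus of $\HH$. Under $x\mapsto xa$ the function $\phi^\mu$ is multiplied by $\mu(a)$, so the nonzero $\phi^\mu$ are linearly independent. It is thus enough to show that $\phi^{\mu_0}\ne0$. We have
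$$\phi_a(x,x^{-1})=\pm\prod_i(x^{-1}v)_i\prod_{i<j}(a_i-a_j).$$
The character $\mu_0$ occurs in the last product with coefficient $1$. This remains true on the symplectic torus, since $\mu_0$ is strictly the largest monomial when $|a_1|_\nu>\dots>|a_d|_\nu$.
\end{proof}

Given $\eps,c>0$, say that $g\in\HH(R)$ is \emph{$n$-good} if
\begin{enumerate}
\item[(a)] $\Delta(g)\Delta'(g)D(g)\ne0$;
\item[(b)] $|\Delta(g)|_\nu\ge c\prod_{j=1}^{d-1}\|{\wedge^j}g\|_\nu$ for all $\nu\in S$;
\item[(c)] the ideal $(\Delta(g),D(g))$ has index at most $e^{\eps n}$ in $R$.
\end{enumerate}

\begin{lemma}\label{good}
For every $\eps>0$ there are $c,C>0$ such that, for large $n$, the ball $B_\Sigma(n+C)$ contains at least $|B_\Sigma(n)|/C$ elements which are $n$-good.
\end{lemma}

\begin{proof}
Put $e=\dim W$ and $\delta=\dim\HH$, and let $M$ be a large integer. Choose pairs $(x_i,y_i)\in\Gamma\times\Gamma$, $1\le i\le M$, with two properties. First, evaluation at any $e$ of them is injective on $W$. Second, any $\delta+1$ of the varieties $x_i^{-1}Yy_i^{-1}$ have empty intersection. The pairs can be chosen one at a time. Each new evaluation must avoid finitely many proper subspaces of the dual of $W$, and each new translate of $Y$ must contain no component of an intersection of earlier translates. Both requirements hold on a dense open subset of $\HH\times\HH$.

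For $g\in\Gamma$ put $g_i=x_igy_i$. By the first property, (a) fails for fewer than $e$ of the $g_i$. By the same property and Lemma \ref{large}, if $c$ is small in terms of the chosen pairs, then (b) fails for fewer than $e|S|$ of them.

To treat (c) we construct an auxiliary polynomial. Let $J_i\subset K[\HH]$ be the ideal generated by the functions $g\mapsto\Delta(g_i)$ and $g\mapsto D(g_i)$. The functions of degree at most $m$ on $\HH$ form a space of dimension $\gg m^\delta$, which is stable under left and right translation. By Lemma \ref{codim} its image in $K[\HH]/J_i$ has dimension $O(m^{\delta-2})$, and by translation invariance this dimension does not depend on $(x_i,y_i)$. So there is a nonzero $\Psi\in\bigcap_iJ_i$ of degree $O(\sqrt M)$, with an implied constant independent of $M$.

Suppose $\Psi(g)\neq0$, and for each prime $\p$ of $R$ put
$$m_i(\p)=\min\big(\ord_\p\Delta(g_i),\ord_\p D(g_i)\big).$$
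By the Nullstellensatz, any $\delta+1$ of the $J_i$ generate the unit ideal. Clear the denominators in these relations and in the relations $\Psi\in J_i$. We obtain a nonzero $\kappa\in R$, independent of $g$, with the following properties: $m_i(\p)\le\ord_\p(\kappa\Psi(g))$ for all $i$, and $m_i(\p)\le\ord_\p\kappa$ for all but at most $\delta$ indices $i$. Hence
$$\sum_im_i(\p)\le\delta\ord_\p(\kappa\Psi(g))+M\ord_\p\kappa .$$
Multiply by $\log|R/\p|$, sum over $\p$, and apply the product formula. For $g\in B_\Sigma(n+O_M(1))$ this gives
$$\sum_{i=1}^M\log\big|R/(\Delta(g_i),D(g_i))\big|\le C_1\sqrt M\,n+O_M(1),$$
with $C_1$ independent of $M$. For large $n$, condition (c) therefore fails for at most $2C_1\sqrt M/\eps$ of the $g_i$.

Fix $M>e(1+|S|)+2C_1\sqrt M/\eps$. Then each such $g$ has an $n$-good translate $g_i$. We conclude by applying Lemma \ref{escape} to the open set $\{\Psi\ne0\}$.
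\end{proof}

\begin{lemma}\label{few}
The number of $n$-good $g\in B_\Sigma(n+C)$ with prescribed values of $\chi_g$ and $\Delta(g)$ is at most $e^{d^2\eps n+o(n)}$.
\end{lemma}

\begin{proof}
Write $\chi=X^d+c_1X^{d-1}+\dots+c_d$ and $\Delta$ for the prescribed values, and $D$ for the discriminant of $\chi$. The polynomials $H_j=X^j+c_1X^{j-1}+\dots+c_j$, $0\le j<d$, form an $R$-basis of $\mathcal A=R[X]/(\chi)$. We have
$$\operatorname{adj}(X-g)=\sum_{j=0}^{d-1}H_j(g)X^{d-1-j}.$$
So the entries of $H_j(g)$ are signed sums of minors of size $j$ of $g$, and
\begin{equation}\label{horner}
\|H_j(g)v\|_\nu\ll\|{\wedge^j}g\|_\nu\qquad(\nu\in S).
\end{equation}
Let $Q(g)$ be the matrix with columns $H_j(g)v$. It has determinant $\Delta\ne0$ and represents the isomorphism $\mathcal A\otimes K\to K^d$, $f\mapsto f(g)v$. In particular $Q(g)^{-1}gQ(g)$ depends only on $\chi$. The lattice $\Lambda(g)=Q(g)^{-1}R^d$ is an $\mathcal A$-module, and $\mathcal A\subset\Lambda(g)\subset\Delta^{-1}\mathcal A$.

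We first count the possible lattices $\Lambda$. Localize at a prime $\p$ dividing $\Delta$, and put $e=\ord_\p\Delta$ and $f=\ord_\p D$. A submodule of $(R/\p^e)^d$ is generated by $d$ elements, so there are at most $|R/\p|^{ed^2}$ local choices. For a second bound, let $\mathcal A'$ be the integral closure of the localized ring $\mathcal A$ in the \'etale algebra $\mathcal A\otimes K$, so that $\p^f\mathcal A'\subset\mathcal A$. The fractional ideal $\Lambda'=\mathcal A'\Lambda$ lies between $\mathcal A'$ and $\p^{-e}\mathcal A'$, which leaves at most $(1+de)^d$ choices for it. Since $\p^f\Lambda'\subset\Lambda\subset\Lambda'$, there are then at most $|R/\p|^{fd^2}$ choices for $\Lambda$. Using the better bound at each prime, the number of lattices is at most
$$\big|R/(\Delta,D)\big|^{d^2}\prod_\p(1+d\ord_\p\Delta)^d\le e^{d^2\eps n+o(n)}.$$
Here we used (c), and estimated the product as in \eqref{divprod}.

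Now fix $\Lambda(g)$, and also the integer parts of $\log\|{\wedge^j}g\|_\nu$ for all $j$ and all $\nu\in S$. The latter take $n^{O(1)}$ values. If $g$ and $g'$ share all these data, then $u=Q(g')Q(g)^{-1}$ lies in $\GL_d(R)$ and $g'=ugu^{-1}$. For $\nu\in S$, let $E$ be the diagonal matrix whose entry of index $j$, $0\le j<d$, is a minor of size $j$ of $g$ of largest absolute value. By \eqref{horner}, both $Q(g)E^{-1}$ and $Q(g')E^{-1}$ are bounded at $\nu$. By (b) their common determinant is bounded away from $0$. So $\|u\|_\nu=O(1)$. As $R$ is discrete in $\prod_{\nu\in S}K_\nu$, there are $O(1)$ possibilities for $u$, and hence for $g'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pairs}]
Since $gs-g$ has rank one,
$$\frac{\chi_{gs}(X)}{\chi_g(X)}=1-w^T(X-g)^{-1}gv=1-\sum_{i\ge1}(w^Tg^iv)X^{-i}.$$
The pair $(\chi_g,\chi_{gs})$ therefore determines all the numbers $w^Tg^iv$, and with them
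$$\det\big(w^Tg^{i+j}v\big)_{0\le i,j<d}=\Delta'(g)\Delta(g).$$
For $n$-good $g\in B_\Sigma(n+C)$ this product is nonzero, so Lemma \ref{divisors} leaves $e^{o(n)}$ values for $\Delta(g)$. By Lemmas \ref{good} and \ref{few}, the ball $B_\Sigma(n+C)$ gives at least $|B_\Sigma(n)|e^{-d^2\eps n-o(n)}$ pairs. Since $\eps$ is arbitrary and the upper bound is trivial, the proposition follows.
\end{proof}

\section{Examples and optimality}\label{examples}

The first example completes the proof of Theorem \ref{B}. It also shows that Theorem \ref{A} is optimal for $d=2$.

\begin{example}
Let $q\ge4$ and let $\Sigma$ consist of the $g\in\SL_d(\F_q[t])$ such that $g$ and $g^{-1}$ have degree at most $1$ in $t$. It contains $\SL_d(\F_q)$ and the transvections $1+tE_{ij}$, $i\neq j$. The group $\Gamma$ is Zariski dense. For $d\ge3$ it is all of $\SL_d(\F_q[t])$. For $d=2$ it is infinite and not solvable, whereas proper algebraic subgroups of $\SL_2$ of positive dimension are solvable.

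Put $k=\lfloor d/2\rfloor$ and $N=k(d-k)=\sum_{i=1}^{d-1}\min(i,d-i)$. For $g\in B_\Sigma(n)$, the polynomial $\operatorname{tr}\wedge^ig=\operatorname{tr}\wedge^{d-i}g^{-1}$ has degree at most $n\min(i,d-i)$. Hence $\xi_\Sigma\le N\log q$.

Consider the sequences $X_1,\dots,X_n\in M_d(\F_q)$ with $X_i^2=0$ such that all $X_i$, $X_iX_{i+1}$ and $X_{i+1}X_i$ have rank $k$. Given $X_i$, there are $q^N$ choices for $L=\im X_{i+1}$, which must be a complement of $\ker X_i$. There are then at least $q^N/4$ maps $\F_q^d/L\to L$ that are bijective on $\im X_i$. So there are at least $(q^{2N}/4)^{n-1}$ sequences.

We claim that $g=(1+tX_1)\cdots(1+tX_n)\in B_\Sigma(n)$ determines the sequence. The coefficient of $t^n$ in $g$ has image $\im X_1$, and the coefficient of $t^n$ in $g^{-1}$ has kernel $\ker X_1$. So if $n\geq 2$ and a second sequence $(X_i')$ gives the same $g$, then $X_1'$ has the same image and kernel as $X_1$. It follows that
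$$(1-tX_1')g=\big(1+t(X_1-X_1')\big)(1+tX_2)\cdots(1+tX_n).$$
The left side has degree less than $n$, so $X_1-X_1'$ kills $\im X_2$. It also kills the complement $\ker X_1$. Thus $X_1=X_1'$, and the claim follows by induction.

Consequently $\alpha_\Sigma\ge2N\log q-\log4$. Together with the lower bound already proved, this shows that $\xi_\Sigma/\alpha_\Sigma\to\frac12$ as $q\to\infty$.
\end{example}

\begin{proof}[Proof of Theorem \ref{D}]
Let $J(z_1,z_2)=(z_1,z_1+z_2)$, and let $\Gamma_0\subset\GL_3(\Q)$ be the group of affine maps
$$z\mapsto3^jJ^kz+b,\qquad j,k\in\Z,\quad b=(b_1,b_2)\in\Z[1/3]^2 .$$
It is metabelian. It is finitely presented, being an ascending HNN extension of the Heisenberg group $\Z^2\rtimes\langle J\rangle$. Let $\Sigma_0$ consist of the identity, the map $J$, the nine maps $z\mapsto3z+b$ with $b\in\{0,1,2\}^2$, and their inverses. This set generates $\Gamma_0$. By uniqueness of ternary expansions the nine maps generate a free semigroup, so $\alpha_{\Sigma_0}\ge\log9$.

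In $B_{\Sigma_0}(n)$ we have $|j|,|k|\le n$. Fix $j$ and $k$, and suppose first that $j\ne0$. Put $N=3^{|j|}-1$. Conjugation by translations changes $b$ by the vectors
$$\big((3^j-1)y_1,\ 3^jky_1+(3^j-1)y_2\big),\qquad y_1,y_2\in\Z[1/3].$$
So we can bring $b_1$ into $\{1,\dots,N\}$, and then change $b_2$ freely modulo $N$. Conjugation by $J$ replaces $b_2$ by $b_2+b_1$. The number of conjugacy classes with this linear part is therefore at most
$$\sum_{b_1=1}^N\gcd(b_1,N)\le N\sum_{e\mid N}1\le3^{n+o(n)}.$$

Suppose next that $j=0$. Along a word of length $n$ representing the element, the exponent of $3$ starts and ends at $0$. It thus stays in an interval $[-p,p']$ with $p+p'\le n/2$. The coordinates of $b$ lie in $3^{-p-1}\Z$ and have absolute value $O(n^23^{p'})$. So there are at most $n^{O(1)}3^n$ such elements. Summing over $j$ and $k$, we obtain $c_{\Sigma_0}(n)\le3^{n+o(n)}$. This is the metabelian example.

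Now let $\Gamma=\Gamma_0\times F_2\subset\GL_5(\Q)$, where $F_2\subset\SL_2(\Z)$ is free of rank two. Let $\Sigma$ be the union of $\Sigma_0$ with a free basis and its inverses. Then $\alpha_\Sigma\ge\log9$, whereas
$$c_\Sigma(n)\le\sum_{i=0}^nc_{\Sigma_0}(i)\cdot2\cdot3^{n-i}\le3^{n+o(n)}.$$
This proves the theorem.
\end{proof}

\begin{example}\label{exR}
Let $d\ge3$ and $R=\Z[1/2]$. Let $\Sigma\subset\GL_d(R)$ consist of the identity, the affine maps $z\mapsto2z+b$ with $b\in\{0,1\}^{d-1}$, and their inverses. Then $\alpha_\Sigma\ge(d-1)\log2$. Using translations, powers of $2$ and $\SL_{d-1}(\Z)$, we can conjugate any element $z\mapsto2^jz+b$ of $B_\Sigma(n)$ to one with $b=(e,0,\dots,0)$ and $e$ a nonnegative integer. If $j\ne0$ we can arrange that $e$ divides $2^{|j|}-1$. If $j=0$, the argument used above gives $e=O(n2^{n/2})$. So $B_\Sigma(n)$ meets at most $2^{n/2+o(n)}$ conjugacy classes of $\GL_d(R)$, and their growth rate is at most $\alpha_\Sigma/(2d-2)$.
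\end{example}

\section{Concluding remarks and open questions}\label{concluding}

\subsection*{Groups without transvections}
We expect that $\xi_\Sigma\ge\frac12\alpha_\Sigma^{ss}$ for every finitely generated linear group. Theorem \ref{A} proves this when all simple factors have type $A_1$, and Theorem \ref{B} proves it for the groups described there. The transvection is used only to make $\Delta(g)$ divide a quantity that can be read off from $\chi_g$ and $\chi_{gs}$. We know of no substitute when every noncentral element of $\Gamma$ has distinct eigenvalues and $d\ge3$.

Proposition \ref{pairs} does not require $s\in\Gamma$. So for any Zariski-dense $\Gamma\subset\SL_d(K)$, with $K$ global, and any transvection $s\in\SL_d(K)$, one of the two sets $B_\Sigma(n)$ and $B_\Sigma(n)s$ carries at least $|B_\Sigma(n)|^{1/2-o(1)}$ characteristic polynomials.

\subsection*{The best constant for conjugacy classes}
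For $d\ge3$, the optimal constant in the $\GL_d(R)$ form of Theorem \ref{C} lies between $1/(4d-2)$ and $1/(2d-2)$. For conjugacy within $\Gamma$, our results only place it between $1/(4d-2)$ and $1/2$. We do not know whether it tends to $0$ as $d\to\infty$.

\subsection*{Semisimple Zariski closure}
In Theorem \ref{D}, conjugacy classes merge because the centralizer of the linear part contains a unipotent element with exponentially long orbits. In a semisimple group the generic centralizer is a torus, and this mechanism is not available. Whether $\gamma_\Sigma=\alpha_\Sigma$ for all Zariski-dense subgroups of semisimple groups is not decided here, even for $\SL_3(\Z)$. For that group Theorem \ref{B} gives $\gamma_\Sigma\ge\frac12\alpha_\Sigma$.

\begin{thebibliography}{99}

\bibitem{BB} O. Becker and E. Breuillard, \emph{Uniform spectral gaps, non-abelian Littlewood--Offord and anti-concentration for random walks}, arXiv:2512.15364.

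\bibitem{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem{Br} E. Breuillard, \emph{A strong Tits alternative}, arXiv:0804.1395.

\bibitem{BCLM} E. Breuillard, Y. de Cornulier, A. Lubotzky and C. Meiri, \emph{On conjugacy growth of linear groups}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 261--277; arXiv:1106.4773.

\bibitem{BGS} T. Browning, F. Gundlach and W. Sawin, \emph{Counting matrices with given characteristic polynomial}, arXiv:2610.18226.

\bibitem{CEH} L. Ciobanu, A. Evetts and M.-C. Ho, \emph{The conjugacy growth of the soluble Baumslag--Solitar groups}, New York J. Math. \textbf{26} (2020), 473--495.

\bibitem{DY} L. Ding and W. Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.

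\bibitem{EMO} A. Eskin, S. Mozes and H. Oh, \emph{On uniform exponential growth for linear groups}, Invent. Math. \textbf{160} (2005), 1--30.

\bibitem{Fl} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{GS} V. Guba and M. Sapir, \emph{On the conjugacy growth functions of groups}, Illinois J. Math. \textbf{54} (2010), 301--313.

\bibitem{HOS} P. Habegger, A. Ostafe and I. E. Shparlinski, \emph{Integer matrices with a given characteristic polynomial and multiplicative dependence of matrices}, arXiv:2203.03880.

\bibitem{He} H. A. Helfgott, \emph{Growth in $\SL_3(\Z/p\Z)$}, J. Eur. Math. Soc. \textbf{13} (2011), 761--851.

\bibitem{KKOS} S. Kadyrov, A. Kazin, A. Orynbassar and N. Shynarbek, \emph{Bounded continued fractions and quadratic orders in $\Q(\sqrt{127})$}, arXiv:2610.16530.

\bibitem{La} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer, New York, 1983.

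\bibitem{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem{LM} C. G. Latimer and C. C. MacDuffee, \emph{A correspondence between classes of ideals and classes of matrices}, Ann. of Math. (2) \textbf{34} (1933), 313--316.

\bibitem{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{25} (1965), 49--80.

\end{thebibliography}

\end{document}
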